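\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newtheorem{prob}[teo]{Problem}
\newtheorem{ass}[teo]{Assumption}

\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title{Convergent finite element schemes for mean curvature flow of surface clusters with quadruple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two fully discrete, piecewise linear parametric finite element schemes for multiphase mean curvature flow are analysed. The interfaces may meet in triple lines and quadruple points and, in higher dimensions, in simplicial junctions of any order. Surface tensions and mobilities may differ between interfaces. At a quadruple point the curvature cannot be expected to be bounded, and the mesh has to move tangentially in order to follow the junctions. Both issues are addressed by imposing a convex, elementwise bound on the discrete velocity and its gradient. Apart from this bound, the first scheme is that of Barrett, Garcke and N\"urnberg. Convergence is proved to every $C^1$ solution that is transported by a $C^1$ vector field, provided that the bound is large enough. No relation between the mesh size $h$ and the time step $\tau$ is needed. Under a weighted regularity condition that admits unbounded curvature, the $H^1$ error is of order $h+\tau^{1/2}$ for the first scheme, and of the optimal order $h+\tau$ for an implicit variant.
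\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We consider the approximation of partitions of $\R^d$ whose interfaces move by mean curvature. For $d=3$ this is the classical model of grain growth in polycrystals \cite{Mul}. The interface $\Gamma_{ij}$ between the phases $i$ and $j$ has a unit normal $\nu_{ij}$, a normal velocity $V_{ij}$ and a mean curvature $H_{ij}$, and it obeys
\begin{equation} \label{eq:mcf}
 \beta_{ij} V_{ij} = \sigma_{ij} H_{ij} + F_{ij}.
\end{equation}
Here, $\sigma_{ij}>0$ is the surface tension, $1/\beta_{ij}>0$ is the mobility, and $F_{ij}$ is a given driving force, which may vanish. Wherever three phases meet, Herring's condition
\begin{equation} \label{eq:herring}
 \sigma_{ij}\nu_{ij} + \sigma_{jk}\nu_{jk} + \sigma_{ki}\nu_{ki} = 0
\end{equation}
holds. In a three-dimensional polycrystal the triple lines end in \emph{quadruple points}, where four grains and six interfaces come together as in a soap film \cite{Tay}.

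Such clusters have long been simulated by moving triangulated surfaces, see for instance \cite{Bra,LMMS} and the variational schemes of Barrett, Garcke and N\"urnberg (BGN) \cite{BGN10,BGN20}. The error analysis has remained far behind. Without junctions there are estimates for closed curves \cite{Dzi} and, with elements of higher degree, for closed surfaces \cite{KLL,BL24}. For the BGN method, a stabilised version was analysed in \cite{BL25}. The original method has recently been treated for closed curves, under a coupling of the step sizes \cite{LiA,Rao}, and for closed surfaces with elements of high order \cite{LiB}. With junctions, the closest result is due to Pozzi and Stinner \cite{PS}. They prove optimal error estimates for a semi-discrete scheme for three planar curves, where the flow and the angle condition are perturbed by a regularisation parameter on which the constants depend. We know of no convergence result for a parametric method in the presence of quadruple points. The purpose of this paper is to provide one.

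There are three obstacles. First, regularity is lost at quadruple points. Already the linearised stationary problem has solutions that behave like $r^{1.64\ldots}$ at distance $r$ from such a point (see Remark~\ref{rem:reg}), so the analysis should not rely on bounded curvature. Second, a moving junction forces the mesh to move tangentially, and a tangential velocity that is defined by an elliptic or parabolic problem need not be Lipschitz continuous at the corners of the interfaces. Third, the usual proofs keep the discrete surface close to the exact one in $W^{1,\infty}$ by means of an inverse estimate. An $H^1$ error of order $h$ is insufficient for this as soon as $d\geq3$.

Our approach is not to identify the tangential motion at all. We only require the discrete velocity $v$ to satisfy
\begin{equation} \label{eq:cap}
 |v| \leq L, \qquad |\nabla_{\Gamma_h} v| \leq L \qquad \mbox{on each element},
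\end{equation}
with a fixed number $L$. This is a convex constraint that turns each time step into a variational inequality and prevents the elements from degenerating. Condition \eqref{eq:herring} remains a natural boundary condition, and the limit problem is not modified. Problem~\ref{prob:semi} is the semi-implicit BGN scheme subject to \eqref{eq:cap}, and Problem~\ref{prob:impl} is an implicit variant.

The \emph{main result} is Theorem~\ref{th:main}. If the exact cluster is of class $C^1$ and is transported by a $C^1$ vector field that satisfies \eqref{eq:cap} strictly, then both schemes converge as $h,\tau\to0$. This holds in every dimension and for all simplicial junctions. Up to a reparametrisation, we bound the errors of the position in $L^\infty(H^1)$, of the normal in $L^\infty(L^2)$ and of the normal velocity in $L^2(L^2)$. For singularities of the above type the bounds are $C(h+\tau^{1/2})$ and $C(h+\tau)$, respectively.

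The proof compares the discrete cluster with a Lipschitz map onto the exact cluster that is constructed from the discrete solution. This map respects all junctions but need not be injective. The error is then measured by the remainder in the first order expansion of the area, and only Stokes' theorem is needed to control its evolution. Several ingredients have precedents. Errors with respect to a projection were used for closed surfaces in \cite{BL24}. The computation for the tilt of the normal extends an identity for curves from \cite{Dzi,PS}. Relative energies for multiphase flows, based on the paired calibrations of \cite{LM}, were introduced in \cite{FHLS}. They were extended to double bubbles in \cite{HL}, where quadruple points are left open. Lipschitz constraints on discrete velocities have been used in shape optimisation \cite{DHH}. Our test function combines Lipschitz truncation \cite{AF,DKS} with an approximation argument from \cite{Vee}.

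As usual in an error analysis, the existence of the exact solution is assumed. Local well-posedness is proved for triple junctions in \cite{BR,DGK}, whereas for quadruple points we are not aware of a published proof. Topological changes are not covered. They can be handled by interface capturing methods, see \cite{LO} for a conditional convergence result for thresholding.

Section~\ref{sec:cont} describes the clusters and the regularity that we require. The schemes are introduced in Section~\ref{sec:fe}, and Section~\ref{sec:conv} is devoted to the proof of convergence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuum problem, cluster evolution}
\label{sec:cont}

Let $d=n+1\geq2$, and let the phases be numbered $1,\dots,P$.

\begin{defi} \label{def:cluster}
For $f=(f_1,\dots,f_P)\in C^1(\R^d,\R^P)$ and $i \neq j$ set
\[
 f_{ij} := f_j-f_i, \qquad \Omega_i := \{ f_i = \max\nolimits_k f_k \}, \qquad \Gamma_{ij} := \Omega_i\cap\Omega_j, \qquad I(z) := \{ i \, | \, z\in\Omega_i \}.
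\]
We call $\Gamma=\bigcup_{i<j}\Gamma_{ij}$ a regular cluster if it is compact and non-empty and if, for each $z\in\Gamma$, the vectors $\nabla f_i(z)$, $i\in I(z)$, are affinely independent. Near $\Gamma_{ij}$ we write $\nu_{ij} := \nabla f_{ij}/|\nabla f_{ij}|$.
\end{defi}

The function $f$ only serves to encode the local structure. Let $z_0\in\Gamma$ and $I=I(z_0)$. Near $z_0$, the $f_i$ with $i\in I$ are strictly larger than the others. Modulo a common additive constant, and completed by suitable linear functions, they form a $C^1$ \emph{chart} with values in $\big(\R^I/\R(1,\dots,1)\big)\times\R^{d+1-|I|}$. In this chart $\Gamma_{ij}$ and $\Gamma$ become
\begin{equation} \label{eq:model}
 \Sigma_{ij} := \{ (s,s') \, | \, s_i=s_j=\max\nolimits_{k \in I} s_k \}, \qquad \Sigma := \bigcup\nolimits_{i \neq j}\Sigma_{ij}.
\end{equation}
Hence each $\Gamma_{ij}$ is a compact $C^1$ manifold with corners. For $d=3$, the cases $|I|=2,3,4$ are an interface, a triple line and a quadruple point.

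We fix constants $\sigma_{ij}=\sigma_{ji}>0$ and $\beta_{ij}=\beta_{ji}>0$, and functions $F_{ij}=-F_{ji}\in C^1(\R^d\times[0,T])$.

\begin{prob} \label{prob:cont}
Given a regular cluster $\Gamma(0)$, find regular clusters $\Gamma(t)$, $t\in[0,T]$, with normal velocities $V_{ij}$ such that, for all $t$, condition \eqref{eq:herring} holds on $\Gamma_{ij}(t)\cap\Gamma_{jk}(t)$ and
\begin{equation} \label{eq:weak}
 \int_{\Gamma_{ij}(t)} \sigma_{ij}\Div_\Gamma\varphi + \kappa_{ij}\,\nu_{ij}\cdot\varphi \; dA = 0, \qquad \kappa_{ij} := \beta_{ij}V_{ij}-F_{ij},
\end{equation}
for all $\varphi\in C^1(\Gamma_{ij}(t),\R^d)$ that vanish near the boundary of $\Gamma_{ij}(t)$.
\end{prob}

\begin{ass} \label{ass:sol}
Problem~\ref{prob:cont} has a solution that is transported by a compactly supported vector field $B\in C^1(\R^d\times[0,T],\R^d)$. That is, if $\Phi_t$ is the flow of $B$, then $\Gamma(t)$ is defined by $f(z,t)=f(\Phi_t^{-1}(z),0)$, and $V_{ij}=B\cdot\nu_{ij}$.
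\end{ass}

The function $f$ is then $C^1$ in $(z,t)$ and satisfies $\partial_t f_i+B\cdot\nabla f_i=0$. No second derivatives are required. The rate of convergence will depend on an averaged modulus of continuity. For $z\in\Gamma_{ij}(t)$ let
\[
 \gamma_r(z,t) := \sup \big( |\nu_{ij}(z',t')-\nu_{ij}(z,t)| + |DB(z',t')-DB(z,t)| \big),
\]
where the supremum is over $t' \in [0,T]$ and $z'\in\Gamma_{ij}(t')$ with $|z-z'|+|t-t'|\leq r$, and set
\begin{equation} \label{eq:eta}
 \eta(r) := \sup_{t\in[0,T]} \|\gamma_r(\cdot,t)\|_{L^2(\Gamma(t))}.
\end{equation}
By uniform continuity, $\eta(r)\to0$ as $r\to0$.

\begin{rem}[Regularity at quadruple points] \label{rem:reg}
For equal surface tensions the tangent cone at a quadruple point in $\R^3$ consists of six sectors of angle $\arccos(-1/3)$. Let $\lambda=\pi/\arccos(-1/3)\approx1.64$. In polar coordinates $(\varrho,\phi)$ on a sector, $\varrho^\lambda\cos(\lambda\phi)$ is harmonic and has vanishing conormal derivative on both edges. Multiples of these six functions solve the linearised stationary problem if their signed values add up to zero on each of the four rays. These are four linear conditions on six amplitudes, so there are solutions with unbounded second derivatives.

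This motivates the following condition, in which $Q(t)$ is the set where at least four phases meet:
\begin{equation} \label{eq:weighted}
 \gamma_r(z,t) \leq C\,r\,\min\{1,\dist(z,Q(t))\}^{\alpha-1} \qquad \mbox{for some } \alpha\in(0,1].
\end{equation}
The set $Q(t)$ has codimension two in $\Gamma(t)$. The weight therefore is square integrable, and \eqref{eq:weighted} implies that $\eta(r)\leq Cr$. An explicit solution with two quadruple points that satisfies Assumption~\ref{ass:sol} and \eqref{eq:weighted} is a standard triple bubble that is dilated smoothly in time, with $F_{ij}$ determined by \eqref{eq:mcf}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite elements and fully discrete problems}
\label{sec:fe}

The initial cluster is given together with a triangulation. By this we mean a finite simplicial complex $K$ in some Euclidean space and a bi-Lipschitz map $X$ from $K$ onto $\Gamma(0)$. On each $n$-simplex of $K$, called a macro simplex, $X$ is of class $C^1$ and takes values in one interface. We set $K_{ij}:=X^{-1}(\Gamma_{ij}(0))$.

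Derivatives on $K$ are taken simplexwise in oriented orthonormal coordinates. For Lipschitz maps $y,\varphi:K\to\R^d$ we define $N(y)\in\R^d$ and its linearisation by
\[
 N(y)\cdot a = \det(a,\partial_1y,\dots,\partial_ny) \quad \forall a\in\R^d, \qquad N'(y)\varphi := \frac{d}{ds}N(y+s\varphi)\Big|_{s=0}.
\]
For $d=3$ we have $N(y)=\partial_1y\times\partial_2y$. The simplices of $K_{ij}$ are oriented such that $\nu_{ij}\cdot N(X)>0$, so $K_{ji}$ carries the opposite orientation. In integrals over $K$ we drop the indices: on $K_{ij}$ with $i<j$, the symbols $\sigma,\beta,F,\nu,V,\kappa$ stand for $\sigma_{ij},\beta_{ij}$, and so on. We write $\|\cdot\|$ for the norm of $L^2(K)$. The interfacial energy is
\[
 E(y) := \int_K \sigma|N(y)|\,dx, \qquad E(\Gamma) := \sum_{i<j}\sigma_{ij}|\Gamma_{ij}|.
\]

Consider a shape regular family of simplicial subdivisions of $K$ into elements $S$ of diameter $h_S\leq h$. The local model \eqref{eq:model} yields two properties of $K$ and of its subdivisions.
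\begin{enumerate}
 \item[(K1)] An $(n-1)$-face either belongs to exactly two simplices, which lie in the same $K_{ij}$ and induce opposite orientations on it, or to exactly three, which lie in $K_{ij}$, $K_{jk}$, $K_{ki}$ and induce the same orientation. In particular, $K_i:=\bigcup_{j}K_{ij}$, which parametrises $\partial\Omega_i$, is a cycle.
 \item[(K2)] Any two $n$-simplices with a common vertex are joined by a chain of $n$-simplices with this vertex in which consecutive ones share an $(n-1)$-face.
\end{enumerate}
Let $S_h$ be the space of continuous, elementwise affine functions on $K$, and let $I_h$ be the nodal interpolation. Continuity on $K$ is the only junction condition that we impose. For $L>0$ and $y\in S_h^d$ the set of admissible velocities is
\begin{equation} \label{eq:adm}
 \cA(y) := \big\{ w\in S_h^d \, \big| \, |w|\leq L, \ \ |\nabla w\,\zeta|\leq L|\nabla y\,\zeta| \mbox{ for all } \zeta\in\R^n \mbox{ on each element} \big\}.
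\end{equation}
It is convex and compact, and it contains zero.

Let $t_m=m\tau$, where $T/\tau$ is an integer. Starting from $y^0:=I_hX$, both schemes determine a velocity $v^m\in\cA(y^m)$ and set $y^{m+1}:=y^m+\tau v^m$. For $t\in[t_m,t_{m+1}]$ we write
\[
 y(t) := y^m+(t-t_m)v^m, \qquad v := v^m, \qquad \nu_h := N(y)/|N(y)|,
\]
and we define the residual
\begin{equation} \label{eq:res}
 R_t(\varphi) := \int_K \big(\beta\,v\cdot\nu_h-F(y,t)\big)\,\varphi\cdot N(y) + \sigma\,\nu_h\cdot N'(y)\varphi \; dx.
\end{equation}

The first scheme involves mass lumping. Let $\nu_S$ be the value of $\nu_h(t_m)$ on $S$, and let $\mu_S:=|y^m(S)|/(n+1)$. For a vertex $p\in K_{ij}$ set $\mu_{ij}(p):=\sum\mu_S$ and $\omega_{ij}(p):=\sum\mu_S\nu_S/\mu_{ij}(p)$, where the sums are over the elements with $p\in S\subset K_{ij}$. With $\nabla_m$ denoting the surface gradient on $y^m(S)$, we define
\begin{align*}
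 \langle w,\varphi\rangle_m &:= \sum_{i<j}\beta_{ij}\sum_{p\in K_{ij}}\mu_{ij}(p)\,\big(w(p)\cdot\omega_{ij}(p)\big)\big(\varphi(p)\cdot\omega_{ij}(p)\big), \\
 a_m(w,\varphi) &:= \int_K\sigma\,\nabla_m w:\nabla_m\varphi\,|N(y^m)|\,dx.
\end{align*}
The first variation of the energy at $y^m$ is $a_m(y^m,\varphi)=\int_K\sigma\,\nu_h(t_m)\cdot N'(y^m)\varphi\,dx$.

\begin{prob}[Semi-implicit scheme] \label{prob:semi}
For $0 \leq m<T/\tau$ find $v^m\in\cA(y^m)$ such that for all $w\in\cA(y^m)$
\begin{equation} \label{eq:semi}
 \langle v^m,v^m-w\rangle_m + a_m(y^m+\tau v^m,v^m-w) \leq \int_K F(y^m,t_m)\,(v^m-w)\cdot N(y^m)\,dx.
\end{equation}
\end{prob}

This amounts to minimising a convex quadratic function over $\cA(y^m)$. Without the constraint it is the linear BGN scheme \cite{BGN10,BGN20} with the discrete curvature eliminated. One may thus solve the linear system first and accept its solution whenever it lies in $\cA(y^m)$.

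\begin{prob}[Implicit scheme] \label{prob:impl}
Let $0\leq\epsilon\leq h^2$. For $0 \leq m<T/\tau$ find $v^m\in\cA(y^m)$ such that for all $w\in\cA(y^m)$
\begin{equation} \label{eq:impl}
 \frac1\tau\int_{t_m}^{t_{m+1}}R_t(v^m-w)\,dt + \epsilon\,a_m(v^m,v^m-w) \leq 0.
\end{equation}
\end{prob}

The optional term with $\epsilon$ damps the tangential motion.

\begin{prop} \label{prop:basic}
Let $h$ be small and $\tau L\leq\frac12$. Then both problems have a solution, and every solution satisfies
\begin{equation} \label{eq:bounds}
 c|\zeta| \leq |\nabla y\,\zeta| \leq C|\zeta| \quad \forall \zeta \in \R^n, \qquad |v|+|\nabla v| \leq C \qquad \mbox{on } K\times[0,T],
\end{equation}
with constants $c,C>0$ independent of $h$ and $\tau$. If $F=0$ then $E(y^{m+1})\leq E(y^m)$ for Problem~\ref{prob:impl} and, if $d\leq3$, for Problem~\ref{prob:semi}.
\end{prop}

\begin{proof}
As $\nabla y^0\to\nabla X$ uniformly, the bounds on $\nabla y$ hold at $t=0$. Admissible velocities give $e^{-2LT}|\nabla y^0\zeta|\leq|\nabla y(t)\zeta|\leq e^{LT}|\nabla y^0\zeta|$, which implies \eqref{eq:bounds}. Each step therefore is a variational inequality for a continuous map on a compact convex set of finite dimension, and it is solvable by Brouwer's theorem.

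Now let $F=0$ and take $w=0$. In \eqref{eq:impl} we use that $R_t(v)\geq\frac{d}{dt}E(y)$. For $n\leq2$ we have $\prod_l s_l-1\leq\frac12(\sum_l s_l^2-n)$ for all $s_1,\dots,s_n\geq0$. Applying this to the principal stretches from $y^m$ to $y^{m+1}$ shows that $E(y^{m+1})-E(y^m)\leq a_m(y^{m+1},y^{m+1}-y^m)$, and the right-hand side is non-positive by \eqref{eq:semi}.
\end{proof}

The solution of \eqref{eq:semi} is unique if the $\omega_{ij}(p)$ span $\R^d$ on each component of $K$, since the quadratic function then is strictly convex. Uniqueness is not needed below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence analysis}
\label{sec:conv}

From now on Assumption~\ref{ass:sol} holds, $y$ solves one of the two discrete problems, and
\begin{equation} \label{eq:L}
 L > \max\{\|B\|_{L^\infty},\|DB\|_{L^\infty}\},
\end{equation}
where $DB$ is measured in the operator norm. Constants $c,C>0$ may depend on the data, the exact solution, $K$, $X$, $L$, $T$ and the shape regularity, but not on $h$, $\tau$ or the time level.

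\subsection{Three auxiliary results}

The normal displacements of the interfaces near a junction have to be combined into one displacement vector. A pointwise value at a quadruple point is not controlled in $H^1$, so we do this by folding the interfaces onto each other. A family $g=(g_{ij})$ with $g_{ij}\in C(K_{ij})$ is called \emph{compatible} if $g_{ji}=-g_{ij}$ and $g_{ij}+g_{jk}+g_{ki}=0$ on $K_{ij}\cap K_{jk}$.

\begin{lem} \label{lem:potential}
There is a linear operator $\cG$ from the compatible families to $C(K,\R^P)$ with
\[
 (\cG g)_j-(\cG g)_i = g_{ij} \quad \mbox{on } K_{ij}.
\]
It is bounded in $L^2$ and in $L^\infty$. It maps Lipschitz families to Lipschitz functions, and on these it is bounded in $H^1$ and in $W^{1,\infty}$.
\end{lem}

\begin{proof}
Compatibility is preserved under multiplication by a continuous function on $K$. By a Lipschitz partition of unity it thus suffices to treat families supported in one chart, and we may work on the model \eqref{eq:model} with $I=\{0,\dots,k\}$. The local solution is afterwards multiplied by a cut-off function that equals one on the support of the data, and its components outside $I$ are set to zero.

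For disjoint non-empty sets $J,J'\subset I$, the \emph{fold} $(J,J')$ adds the number $(\max_{J'}s-\max_Js)^+$ to the entries of $s$ in $J$ and subtracts it from those in $J'$. It exchanges the two maxima if the second one is larger. It is continuous, and on each of finitely many polyhedral pieces it is the identity or a linear involution.

For $1\leq l\leq k$ let $\Theta_l$ be the composition of the folds $(\{l\},\{j\})$, $j\neq l$, followed, if $l<k$, by the fold $(\{0,\dots,l-1\},\{l+1,\dots,k\})$. The first folds permute the entries so that $s_l$ is maximal. On $\Sigma$ the maximum is attained at least twice, and after the last fold it is also attained at an index less than $l$. Hence $\Theta_l$ is a retraction of $\Sigma$ onto $\Sigma^l:=\bigcup_{i<l}\Sigma_{il}$. As it is piecewise a linear isomorphism, composition with $\Theta_l$ is bounded in all four norms.

Set $\lambda_0:=0$. Suppose that $\lambda_0,\dots,\lambda_{l-1}$ are defined on $\Sigma$ and satisfy $\lambda_j-\lambda_i=g_{ij}$ on $\Sigma_{ij}$. On $\Sigma_{il}$, $i<l$, let $\lambda_l':=\lambda_i+g_{il}$. On $\Sigma_{il}\cap\Sigma_{jl}\subset\Sigma_{ij}$ the two definitions differ by $g_{ji}+g_{il}+g_{lj}=0$. So $\lambda_l'$ is continuous on $\Sigma^l$, and $\lambda_l:=\lambda_l'\circ\Theta_l$ completes the induction.
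\end{proof}

We extend the initial interfaces beyond their boundaries by
\[
 M_{ij} := \{ z \, | \, f_{ij}(z,0)=0, \ \dist(z,\Gamma_{ij}(0))<\delta_0 \}.
\]
For small $\delta_0$ these are $C^1$ hypersurfaces, and $M_{ij}\cap M_{jk}$ lies in a $C^1$ manifold of dimension $n-1$.

\begin{lem} \label{lem:retract}
For small $\delta_0$ there are Lipschitz maps $\pi_i:\bigcup_jM_{ij}\to\R^d$ such that $\pi_i=\pi_j$ on $M_{ij}$, $\pi_i(M_{ij})\subset\Gamma_{ij}(0)$, and $\pi_i$ is the identity on $\Gamma_{ij}(0)$.
\end{lem}

\begin{proof}
Let $t=0$ and $d_i:=\max_kf_k-f_i$. Cover $\Gamma(0)$ by the interiors of finitely many sets $\{\chi_l=1\}$, where each smooth function $\chi_l$ has values in $[0,1]$ and compact support in a chart with index set $I_l$. Let $d_i(z)$ be small. If $z\notin\operatorname{supp}\chi_l$ we set $\pi_{i,l}(z):=z$. Otherwise $i\in I_l$, and we define $\pi_{i,l}(z)$ by replacing the chart coordinates $f_{ik}(z)$, $k\in I_l \setminus \{i\}$, by $f_{ik}(z)-\chi_l(z)f_{ik}(z)^+$ and keeping the remaining coordinates.

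This map is locally Lipschitz. It moves $z$ by at most $Cd_i(z)$ and multiplies $d_i$ by $1-\chi_l(z)$. On $\{f_{ij}=0\}$ it agrees with $\pi_{j,l}$, and it preserves this set. Let $\pi_i$ be the composition of the $\pi_{i,l}$ in the order of the indices $l$. For $z\in M_{ij}$ all intermediate points lie within $C\delta_0$ of a point of $\Gamma(0)$, hence in one of the sets $\{\chi_l=1\}$. Therefore $d_i=d_j=0$ at $\pi_i(z)$.
\end{proof}

\begin{lem} \label{lem:stokes}
Let $M$ be a $C^1$ manifold with corners. Let $\vartheta$ be a continuous $(k-1)$-form on $M$ whose weak exterior derivative in the interior is given by a form $d\vartheta$ that is continuous on $M$. If $U$ is an oriented $k$-dimensional convex polytope and $\psi:U\to M$, $\varphi:U\to\R$ are Lipschitz, then
\[
 \int_{\partial U}\varphi\,\psi^*\vartheta = \int_U d\varphi\wedge\psi^*\vartheta+\varphi\,\psi^*d\vartheta.
\]
\end{lem}

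\begin{proof}
By a $C^1$ partition of unity we may assume that $\vartheta$ has compact support in a chart of $M$ that is modelled on a convex cone. Shifting the argument into the interior of the cone and mollifying gives smooth forms that converge uniformly together with their exterior derivatives. For these the identity is Stokes' theorem for Lipschitz maps, and it passes to the limit.
\end{proof}

Let $u:K\to\R^d$ be Lipschitz with $u(K_{ij})\subset\Gamma_{ij}(t)$ for all $i \neq j$. We claim that
\begin{equation} \label{eq:firstvar}
 \int_K\sigma\,\nu(u,t)\cdot N'(u)\varphi+\kappa(u,t)\,\varphi\cdot N(u)\;dx = 0 \qquad \mbox{for all Lipschitz } \varphi:K\to\R^d.
\end{equation}
To see this, define an $\R^d$-valued $(n-1)$-form on $\Gamma_{ij}(t)$ by $a\cdot\vartheta_{ij}(\zeta_2,\dots,\zeta_n):=\sigma_{ij}\det(\nu_{ij},a,\zeta_2,\dots,\zeta_n)$. Then $d\varphi\wedge u^*\vartheta_{ij}=\sigma_{ij}\nu_{ij}(u,t)\cdot N'(u)\varphi\,dx$, and \eqref{eq:weak} states that $d\vartheta_{ij}=\kappa_{ij}\nu_{ij}\,dA$ weakly. We apply Lemma~\ref{lem:stokes} on each macro simplex. The boundary terms cancel by (K1) and \eqref{eq:herring}, which proves \eqref{eq:firstvar}. Injectivity of $u$ has not been used.

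\subsection{The comparison map}

Let $\delta(t):=\max_{i<j}\max_{x\in K_{ij}}\dist(y(x,t),\Gamma_{ij}(t))$. Until the proof of Theorem~\ref{th:main} we suppose that
\begin{equation} \label{eq:close}
 \|y^0-X\|_{L^\infty}\leq\delta \qquad \mbox{and} \qquad \delta(t)\leq\delta \quad \mbox{for } t\in[0,t_*].
\end{equation}
Constants do not depend on $t_*$ or on the small number $\delta$.

\begin{prop} \label{prop:compare}
If $\delta$ is small enough then there is a Lipschitz map $u:K\times[0,t_*]\to\R^d$ with $u(K_{ij},t)=\Gamma_{ij}(t)$ and
\begin{equation} \label{eq:degree}
 \int_{K_{ij}}\chi(u)\,\nu_{ij}(u,t)\cdot N(u)\,dx = \int_{\Gamma_{ij}(t)}\chi\,dA \qquad \mbox{for all bounded Borel functions } \chi.
\end{equation}
With the notation
\[
 e := y-u, \qquad \nu := \nu(u,t), \qquad q := v\cdot\nu_h-V(u,t), \qquad D^2 := \|e\|^2+\|\nu_h-\nu\|^2,
\]
it satisfies $|\nabla u|+|\partial_tu|\leq C$, $\|e(t)\|_{L^\infty}\leq C\delta(t)$, and
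\begin{equation} \label{eq:gauge}
 \|\nabla e\|\leq CD \quad \mbox{for all } t, \qquad \|\partial_te\|\leq C(\|q\|+D) \quad \mbox{for almost all } t.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: A transversal field.} Fix $\theta>0$ such that $\theta\|\cG\|\leq\frac14$ for the four operator norms in Lemma~\ref{lem:potential}. At a point $z_0\in\Gamma(t_0)$, affine independence provides a matrix $Z_0\in\R^{d\times P}$ with $\nabla f_{ij}(z_0,t_0)\cdot Z_0\lambda=\lambda_j-\lambda_i$ for all $\lambda\in\R^P$ and all phases $i,j$ present at that point. We patch finitely many such matrices with a partition of unity in space and time. By uniform continuity we obtain a smooth field $Z(z,t)$ such that
\begin{equation} \label{eq:Z}
 |\nabla f_{ij}(z',t)\cdot Z(z,t)\lambda-(\lambda_j-\lambda_i)| \leq \theta|\lambda| \qquad \forall \lambda \in \R^P
\end{equation}
whenever $z$ and $z'$ are within a fixed small distance of a common point of $\Gamma_{ij}(t)$.

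\emph{Step 2: A map into the extended interfaces.} For fixed $t$ and compatible $g$ let
\[
 \lambda := \cG g, \qquad \tilde u := y-Z(y,t)\lambda, \qquad \cF(g)_{ij} := g_{ij}+f_{ij}(\tilde u,t).
\]
The family $\cF(g)$ is compatible because $f_{ij}+f_{jk}+f_{ki}=0$, and $\|\cF(0)\|_{L^\infty}\leq C_0\delta(t)$. On the $L^\infty$ ball of radius $2C_0\delta$, \eqref{eq:Z} gives the pointwise bound $|\cF(g)-\cF(g')|\leq\theta|\cG(g-g')|$. Hence $\cF$ is a contraction of this ball. Its fixed point satisfies
\begin{equation} \label{eq:fix}
 f_{ij}(\tilde u,t)=0 \ \mbox{ on } K_{ij}, \qquad \|g\|_{L^\infty}\leq C\delta(t), \qquad \|g\|\leq2\|\cF(0)\|.
\end{equation}
For any $g$ in the ball that is Lipschitz in $(x,t)$, the chain rule, \eqref{eq:Z}, \eqref{eq:bounds} and the transport equation for $f$ yield
\begin{equation} \label{eq:dF}
\begin{split}
 |\nabla\cF(g)| &\leq \theta|\nabla\lambda|+C|\lambda|+C|(\nabla y)^\top\nu(\tilde u,t)|, \\
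 |\partial_t\cF(g)| &\leq \theta|\partial_t\lambda|+C|\lambda|+C|(v-B(\tilde u,t))\cdot\nu(\tilde u,t)|.
\end{split}
\end{equation}
The operator $\cG$ commutes with difference quotients in time. The iterates of $\cF$ starting from zero are thus uniformly Lipschitz in $(x,t)$, and so is their limit.

From now on $g$ is the fixed point. For small $\delta$ the map $\tilde\psi:=\Phi_t^{-1}(\tilde u)$ takes $K_{ij}$ into $M_{ij}$. We define
\[
 \psi := \pi_i(\tilde\psi) \ \mbox{ on } K_i, \qquad u := \Phi_t(\psi).
\]
This is consistent on $K_i\cap K_j=K_{ij}$ by Lemma~\ref{lem:retract}. The map $u$ is uniformly Lipschitz and takes $K_{ij}$ into $\Gamma_{ij}(t)$. Moreover, $|u-\tilde u|+|e|\leq C\delta(t)$.

\emph{Step 3: The degree.} Let $\vartheta$ be a continuous $n$-form on $M_{ij}$. We apply Lemma~\ref{lem:stokes} to $\tilde\psi$ and $\varphi=1$ on the products of $[0,t]$ with the macro simplices of $K_{ij}$. The lateral terms cancel on interior faces. They vanish on junction faces, since there $\tilde\psi$ takes values in a manifold of dimension $n-1$. So $\int_{K_{ij}}\tilde\psi(t)^*\vartheta$ does not depend on $t$.

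The same construction and argument apply to the homotopy $X+s(y^0-X)$, $s\in[0,1]$, with time frozen at zero. For $s=0$ the fixed point is $g=0$. The integral therefore equals $\int_{\Gamma_{ij}(0)}\vartheta$. The same holds for $\psi$. This proves \eqref{eq:degree} for both $u$ and $\tilde u$ if $\chi$ is continuous, and it extends to Borel functions because it is an equality of measures. In particular, the compact set $u(K_{ij},t)$ has full measure in $\Gamma_{ij}(t)$ and so coincides with it.

\emph{Step 4: The estimates.} Write $\tilde e:=y-\tilde u=Z\lambda$ and $\tilde\nu:=\nu(\tilde u,t)$. Since $f_{ij}(u,t)=0$ on $K_{ij}$ we have $|\cF(0)|\leq C|e|$, and since $(\nabla y)^\top\nu_h=0$ we have $|(\nabla y)^\top\tilde\nu|\leq C|\nu_h-\tilde\nu|$. Taking $L^2$ norms in \eqref{eq:dF}, absorbing the terms with $\theta$ and using \eqref{eq:fix} we find that
\begin{equation} \label{eq:tilde}
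 \|\nabla\tilde e\|\leq C\big(\|e\|+\|\nu_h-\tilde\nu\|\big), \qquad \|\partial_t\tilde e\|\leq C\big(\|e\|+\|(v-B(\tilde u,t))\cdot\tilde\nu\|\big).
\end{equation}
It remains to control the set $O:=\bigcup_{i<j}\{x\in K_{ij}\,|\,\tilde u(x,t)\notin\Gamma_{ij}(t)\}$, outside of which $u=\tilde u$. By \eqref{eq:bounds}, $\tilde\nu\cdot N(\tilde u)\geq c-C|\nu_h-\tilde\nu|-C|\nabla\tilde e|$. Young's inequality thus gives a constant $C_1$ with
\begin{equation} \label{eq:jac}
 1 \leq C_1\,\tilde\nu\cdot N(\tilde u)+C\big(|\nu_h-\tilde\nu|^2+|\nabla\tilde e|^2\big).
\end{equation}
The integral of $\tilde\nu\cdot N(\tilde u)$ over $O$ vanishes by \eqref{eq:degree} for $\tilde u$. Together with \eqref{eq:tilde} we obtain that
\[
 |O| \leq C\big(\|e\|^2+\|\nu_h-\tilde\nu\|^2\big) \leq CD^2+C\|\nu-\tilde\nu\|_{L^\infty}^2|O|.
\]
As $|u-\tilde u|\leq C\delta$, the last term can be absorbed for small $\delta$. Hence $|O|\leq CD^2$. Outside of $O$ the derivatives of $e$ and $\tilde e$ agree almost everywhere, and $|(v-B(\tilde u,t))\cdot\tilde\nu|\leq|q|+C|\nu_h-\nu|$. On $O$ all these quantities are bounded. So \eqref{eq:gauge} follows from \eqref{eq:tilde}.
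\end{proof}

Inequality \eqref{eq:jac} also holds with $u,\nu,e$ in place of $\tilde u,\tilde\nu,\tilde e$. Multiplying it by the bounded function $\gamma_r(u,t)^2$ and using \eqref{eq:degree} we see that
\begin{equation} \label{eq:gamma}
 \|\gamma_r(u(t),t)\| \leq C\big(\eta(r)+D(t)\big) \qquad \forall r>0.
\end{equation}

\subsection{The relative energy}

Let $\rho:=N(y)-N(u)-N'(u)e$. By multilinearity, each term of $\rho$ contains at least two derivatives of $e$, so $|\rho|\leq C|\nabla e|^2$. We define
\begin{equation} \label{eq:relen}
 \cE := \int_K\sigma\big(|N(y)|-\nu\cdot N(u)-\nu\cdot N'(u)e\big)\,dx = \int_K\sigma\Big(\frac12|\nu_h-\nu|^2|N(y)|+\nu\cdot\rho\Big)dx.
\end{equation}
By \eqref{eq:degree} and \eqref{eq:firstvar} we also have
\begin{equation} \label{eq:relen2}
 \cE = E(y)-E(\Gamma(t))+W, \qquad W := \int_K\kappa(u,t)\,e\cdot N(u)\,dx.
\end{equation}

\begin{lem} \label{lem:coerc}
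There is a constant $\Lambda$ such that $\hat\cE:=\cE+\Lambda\|e\|^2$ satisfies $cD^2\leq\hat\cE\leq CD^2$.
\end{lem}

\begin{proof}
There are continuous vector fields $\xi_i$ on $\R^d\times[0,T]$ with $\xi_i-\xi_j=\sigma_{ij}\nu_{ij}$ on $\Gamma_{ij}(t)$. Indeed, start with $\xi_1=0$, prescribe $\xi_l=\xi_i-\sigma_{il}\nu_{il}$ on $\Gamma_{il}(t)$ for $i<l$, and extend by Tietze's theorem. The prescriptions are consistent by \eqref{eq:herring}.

Given $\theta>0$, choose smooth fields $\xi_i^\theta$ within distance $\theta$ of the $\xi_i$. Since $\rho$ changes sign with the orientation,
\[
 \Big|\int_K\sigma\,\nu\cdot\rho\,dx-\sum_i\int_{K_i}\xi_i^\theta(u,t)\cdot\rho\,dx\Big| \leq C\theta\|\nabla e\|^2.
\]
Each integrand in the sum consists of terms of the form $\chi(u)\,de^k\wedge de^l\wedge\vartheta$. Here $\chi$ is smooth, $e^k$ and $e^l$ are components of $e$, and $\vartheta$ is a product of differentials of components of $u$ and $e$. As $K_i$ is a cycle, the integral of such a term equals $-\int_{K_i}e^k\,d(\chi(u))\wedge de^l\wedge\vartheta$. With \eqref{eq:gauge} it follows that
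\[
 \Big|\int_K\sigma\,\nu\cdot\rho\,dx\Big| \leq C\theta D^2+C_\theta\|e\|D.
\]
In view of \eqref{eq:relen}, it suffices to choose $\theta$ small and then $\Lambda$ large.
\end{proof}

\begin{prop} \label{prop:stab}
Let $b:=B(u,t)$. For almost all $t\in[0,t_*]$ and all Lipschitz maps $w:K\to\R^d$,
\begin{equation} \label{eq:stab}
 \frac{d}{dt}\hat\cE+c\|q\|^2 \leq R_t(v-w)+C\big(D^2+\|w-b\|_{H^1}^2\big).
\end{equation}
\end{prop}

\begin{proof}
We write $W=\sum_{i<j}\int_{K_{ij}}e\cdot\psi^*\vartheta_t$ with the $\R^d$-valued $n$-forms $\vartheta_t:=\Phi_t^*(\kappa\nu\,dA)$ on $\Gamma_{ij}(0)$. By Assumption~\ref{ass:sol}, $\vartheta_t$ and $\partial_t\vartheta_t$ are continuous. On $[0,T]\times\Gamma_{ij}(0)$ this form has the weak exterior derivative $dt\wedge\partial_t\vartheta_t$. We apply Lemma~\ref{lem:stokes} to the map $(t,\psi)$, where the lateral terms drop out as in Step~3 above. Set $\bar v:=v-b$, so that $D\Phi_t\,\partial_t\psi=\partial_tu-b=\bar v-\partial_te$. Then
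\[
 \frac{dW}{dt} = \sum_{i<j}\int_{K_{ij}}e\cdot\psi^*\partial_t\vartheta_t+\int_K\kappa\big(\partial_te\cdot N(u)+(\bar v-\partial_te)\cdot N'(u)e\big)\,dx.
\]
The vector $\bar v-\partial_te$ is tangent to the exact interface at $u$, whence $\partial_te\cdot N(u)=\bar v\cdot N(u)$. The last bracket therefore equals $\bar v\cdot N(y)-\bar v\cdot\rho-\partial_te\cdot N'(u)e$.

Next we freeze $\psi=\psi(t)$ and $e=e(t)$ and set $u_s:=\Phi_s(\psi)$, $y_s:=u_s+e$ and $\nu_s:=\nu(u_s,s)$. Let $\rho_s$ and $G(s)$ be the remainder and the relative energy \eqref{eq:relen} of this pair. Identity \eqref{eq:relen2} holds for $G(s)$, too. Differentiating it at $s=t$ and comparing with the derivative of $\cE$ gives
\begin{equation} \label{eq:dE}
 \frac{d\cE}{dt} = G'(t)+\int_K\sigma\,\nu_h\cdot N'(y)\bar v+\kappa\,\bar v\cdot N(y)\,dx-\int_K\kappa\big(\bar v\cdot\rho+\partial_te\cdot N'(u)e\big)dx =: J_1+J_2+J_3.
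\end{equation}

To estimate $J_1$ we use that $G(s)=\int_K\sigma(|N(y_s)|-\nu_s\cdot N(y_s)+\nu_s\cdot\rho_s)\,dx$. With $A:=DB(u,t)$ we have $\nabla b=A\nabla y-A\nabla e$, and at $s=t$
\begin{gather*}
 \partial_sN(y_s) = (\tr A)N(y)-A^\top N(y)+O(|\nabla e|), \\
 \partial_s\nu_s = -A^\top\nu+(\nu\cdot A\nu)\nu, \qquad |\partial_s\rho_s|\leq C|\nabla e|^2.
\end{gather*}
The terms that are linear in $\nu_h-\nu$ cancel, because
\begin{multline*}
 (\nu_h-\nu)\cdot\big((\tr A)\nu_h-A^\top\nu_h\big)-\partial_s\nu_s\cdot\nu_h \\
 = \tfrac12(\tr A+\nu\cdot A\nu)|\nu_h-\nu|^2-(\nu_h-\nu)\cdot A(\nu_h-\nu).
\end{multline*}
Hence $|J_1|\leq CD^2$ by \eqref{eq:gauge}.

By \eqref{eq:res}, and since $\bar v\cdot\nu_h=q+b\cdot(\nu-\nu_h)$,
\[
 J_2 = R_t(\bar v)-\int_K\big(\beta q-F(y,t)+F(u,t)\big)(\bar v\cdot\nu_h)|N(y)|\,dx \leq R_t(\bar v)-c\|q\|^2+CD^2.
\]
As $\bar v$ is bounded, \eqref{eq:gauge} shows that
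\[
 |J_3|+\Lambda\Big|\frac{d}{dt}\|e\|^2\Big| \leq C(\|q\|+D)D.
\]
Finally, subtracting \eqref{eq:firstvar} from \eqref{eq:res} gives $|R_t(\varphi)|\leq C(\|q\|+D)\|\varphi\|_{H^1}$. We split $R_t(\bar v)=R_t(v-w)+R_t(w-b)$ and conclude with Young's inequality.
\end{proof}

The tangential part of $v-b$ is in general of order one. Only its boundedness has been used.

\subsection{Test function and error estimate}

We need an admissible $w$ that is close to $b$. The interpolant $I_hB(y)$ is admissible, but its $H^1$ distance to $b$ need not be linear in $e$ because $DB$ is merely continuous. We therefore add a truncated correction.

\begin{lem} \label{lem:test}
If $\delta$ and $h$ are small enough then for each $t_m\leq t_*$ there is a $w^m\in\cA(y^m)$ with
\[
 \|w^m-b(t_m)\|_{H^1} \leq C\big(D(t_m)+\eta(Ch)\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: Quasi-interpolation} (following \cite{Vee}). For Lipschitz $\varphi$ let $\varphi_S$ be the affine function on $S$ with the same mean value and mean gradient as $\varphi$. For each vertex $p$ pick an element $S\ni p$ and set $(\Pi_h\varphi)(p):=\varphi_S(p)$. If $S$ and $S'$ share a face that contains $p$ then the trace and Poincar\'e inequalities give
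\[
 h_S^{n-2}|\varphi_S(p)-\varphi_{S'}(p)|^2 \leq C\big(\|\nabla(\varphi-\varphi_S)\|_{L^2(S)}^2+\|\nabla(\varphi-\varphi_{S'})\|_{L^2(S')}^2\big).
\]
By shape regularity, the chains in (K2) can be taken of bounded length, and they consist of elements of comparable size. Furthermore, $|\varphi_S(p)-\varphi(p)|\leq Ch_S\|\nabla\varphi\|_{L^\infty}$. Therefore
\begin{equation} \label{eq:Pi}
 \|\varphi-\Pi_h\varphi\|_{H^1}^2 \leq C\sum_S\min_{A_S\in\R^{d\times n}}\|\nabla\varphi-A_S\|_{L^2(S)}^2, \qquad \|\Pi_h\varphi\|_{W^{1,\infty}}\leq C\|\varphi\|_{W^{1,\infty}}.
\end{equation}

\emph{Step 2: Truncation.} We omit the time $t_m$ and set $\varphi:=B(u)-I_hB(y)$. Let $\theta \in (0,1)$. Since $DB$ is uniformly continuous and $|e|\leq C\delta$, for $\delta$ and $h$ small in terms of $\theta$ we have
\begin{equation} \label{eq:small}
 |\nabla I_hB(y)-DB(y)\nabla y|\leq\theta, \qquad |\varphi|\leq\theta, \qquad |\nabla\varphi|\leq\theta+C|\nabla e|.
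\end{equation}
Let $K'$ be the set of $x\in K$ such that, for every $r>0$, the part of $\{|\nabla e|>\theta\}$ within distance $r$ of $x$ has measure at most $\theta^{n+1}r^n$. Vitali's covering lemma gives $|K\setminus K'|\leq C_\theta\|\nabla e\|^2$. As $\nabla e$ is bounded, the integral of $|\nabla\varphi|^{n+1}$ over a ball of radius $r$ with centre in $K'$ is at most $C\theta^{n+1}r^n$.

We claim that $|\varphi(x)-\varphi(x')|\leq C\theta|x-x'|$ for $x,x'\in K'$. If $r=|x-x'|$ exceeds a constant depending on $K$, this follows from $|\varphi|\leq\theta$. Otherwise macro simplices containing $x$ and $x'$ have a common point within distance $Cr$ of $x$. The claim then follows from Morrey's inequality with exponent $n+1$, applied in each of the two macro simplices on a ball of radius $Cr$ about this point.

We extend $\varphi|_{K'}$ to a map $\hat\varphi$ on $K$ with $\|\hat\varphi\|_{W^{1,\infty}}\leq C\theta$, taking $\hat\varphi=0$ if $K'$ is empty. Then
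\begin{equation} \label{eq:trunc}
 \|\varphi-\hat\varphi\|_{H^1}^2 \leq C|K\setminus K'| \leq C_\theta D^2.
\end{equation}

\emph{Step 3: The test function.} Let $w^m:=I_hB(y)+\Pi_h\hat\varphi$. By \eqref{eq:Pi}, \eqref{eq:small} and \eqref{eq:bounds},
\[
 |w^m|\leq\|B\|_{L^\infty}+C\theta, \qquad |\nabla w^m\zeta|\leq(\|DB\|_{L^\infty}+C\theta)|\nabla y\,\zeta|,
\]
with $C$ independent of $\theta$. By \eqref{eq:L} we can fix $\theta$ such that $w^m\in\cA(y^m)$. We have $b-w^m=(\varphi-\hat\varphi)+(\hat\varphi-\Pi_h\hat\varphi)$. On an element $S$ both $\nabla y$ and $\nabla I_hB(y)$ are constant, and for any fixed $x_S\in S$
\[
 |\nabla b-DB(u(x_S))\nabla y| \leq C\big(|\nabla e|+\gamma_{Ch}(u)\big) \quad \mbox{on } S.
\]
The assertion now follows from \eqref{eq:Pi}, \eqref{eq:trunc}, \eqref{eq:gauge} and \eqref{eq:gamma}.
\end{proof}

We can now remove the hypothesis \eqref{eq:close} and prove the main result.

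\begin{teo} \label{th:main}
Let $d\geq2$, and let Assumption~\ref{ass:sol} and \eqref{eq:L} hold. There are $h_0,\tau_0,C>0$ such that the following is true for all $h\leq h_0$ and $\tau\leq\tau_0$. Let $y$ be any solution of Problem~\ref{prob:semi} or of Problem~\ref{prob:impl}, and set
\[
 \Delta := h+\tau^{s}+\eta\big(C(h+\tau)\big), \qquad s = \begin{cases} 1/2 & \mbox{for Problem~\ref{prob:semi}}, \\ 1 & \mbox{for Problem~\ref{prob:impl}}. \end{cases}
\]
Then there is a Lipschitz map $u:K\times[0,T]\to\R^d$ such that $u(\cdot,t)$ maps each $K_{ij}$ onto $\Gamma_{ij}(t)$ with degree one in the sense of \eqref{eq:degree}, and
\begin{equation} \label{eq:main}
 \sup_{t\in[0,T]}\Big(\|y-u\|_{H^1(K)}^2+\|\nu_h-\nu(u,t)\|_{L^2(K)}^2\Big)+\int_0^T\|v\cdot\nu_h-V(u,t)\|_{L^2(K)}^2\,dt \leq C\Delta^2.
\end{equation}
For all $t$ we have $|E(y(t))-E(\Gamma(t))|\leq C\Delta$, and the Hausdorff distance between $y(K_{ij},t)$ and $\Gamma_{ij}(t)$ is at most $C\Delta^{2/(d+1)}$.

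In particular, both schemes converge as $h,\tau\to0$. If \eqref{eq:weighted} holds then $\Delta\leq C(h+\tau^s)$.
\end{teo}

\begin{proof}
Fix $\delta$ so small that the above results apply, and suppose first that \eqref{eq:close} holds up to a time level $t_*$. We write $D_m:=D(t_m)$ and $r:=C(h+\tau)$, with $C$ large enough.

\emph{Step 1: Variation within a time step.} Let $t\in[t_m,t_{m+1}]\subset[0,t_*]$. Between $t_m$ and $t$ the quantities $y$, $\nabla y$, $\nu_h$, $u$ and $b$ change pointwise by at most $C\tau$. The quantities $\nu(u,t)$ and $DB(u,t)$ change by at most $\gamma_r(u(t_m),t_m)$. By \eqref{eq:gamma} we thus have $D(t)\leq C(D_m+\Delta)$. Using $\nabla b=DB(u,t)(\nabla y-\nabla e)$, \eqref{eq:gauge} and Lemma~\ref{lem:test} we arrive at
\begin{equation} \label{eq:step}
 D(t)+\|w^m-b(t)\|_{H^1} \leq C(D_m+\Delta).
\end{equation}

\emph{Step 2: Consistency.} The function $\varphi:=v^m-w^m$ is bounded in $W^{1,\infty}$. We claim that
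\begin{equation} \label{eq:cons}
 \int_{t_m}^{t_{m+1}}R_t(\varphi)\,dt \leq C\tau(D_m^2+\Delta^2).
\end{equation}
For Problem~\ref{prob:impl} this follows from \eqref{eq:impl} and $\epsilon\leq h^2$. For Problem~\ref{prob:semi}, the bounds \eqref{eq:bounds} show that replacing $(y(t),t)$ by $(y^m,t_m)$ changes $R_t(\varphi)$ by at most $C\tau$, and that $\tau|a_m(v^m,\varphi)|\leq C\tau$. So \eqref{eq:semi} gives
\[
 R_t(\varphi) \leq C\tau+\int_K\beta\,(v^m\cdot\nu_h(t_m))(\varphi\cdot\nu_h(t_m))|N(y^m)|\,dx-\langle v^m,\varphi\rangle_m.
\]
On each element the integrand is a product of two affine functions with bounded gradients. Vertex quadrature therefore changes the integral by at most $Ch^2$. The difference between the quadrature and $\langle v^m,\varphi\rangle_m$ is
\[
 \sum_{i<j}\beta_{ij}\sum_{p\in K_{ij}}\ \sum_{p\in S\subset K_{ij}}\mu_S\,\big(v^m(p)\cdot(\nu_S-\omega_{ij}(p))\big)\big(\varphi(p)\cdot(\nu_S-\omega_{ij}(p))\big).
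\]
The mean $\omega_{ij}(p)$ minimises $\sum_S\mu_S|\nu_S-a|^2$ over $a\in\R^d$. Comparing with $a=\nu_{ij}(u(p,t_m),t_m)$ bounds the difference by $C(D_m^2+\|\gamma_r(u(t_m),t_m)\|^2)$. As $\tau\leq\Delta^2$ for this scheme, \eqref{eq:cons} follows from \eqref{eq:gamma}.

\emph{Step 3: Initial error.} Since $\delta(0)\leq\|y^0-X\|_{L^\infty}\leq Ch$, we have $|e(0)|+|u(0)-X|\leq Ch$. Let $x\in S$, and let $p,p'$ be vertices of $S$. The vector $y^0(p)-y^0(p')$ is the integral of the derivative of $X$ along the edge, and this derivative is tangent to the interface. Hence
\[
 |\nu(X(x),0)\cdot(y^0(p)-y^0(p'))| \leq C|p-p'|\,\gamma_r(X(x),0).
\]
For small $h$ we also have $\nu_h(0)\cdot\nu(X,0)>0$. Shape regularity and \eqref{eq:bounds} then yield $|\nu_h(0)-\nu(X,0)|\leq C\gamma_r(X,0)$. The same bound holds for $|\nu(u(0),0)-\nu(X,0)|$. Therefore $D_0\leq C\Delta$.

\emph{Step 4: Gronwall argument and continuation.} We integrate \eqref{eq:stab} with $w=w^m$ over a time step. By \eqref{eq:step}, \eqref{eq:cons} and Lemma~\ref{lem:coerc},
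\[
 \hat\cE(t_{m+1})+c\int_{t_m}^{t_{m+1}}\|q\|^2\,dt \leq (1+C\tau)\hat\cE(t_m)+C\tau\Delta^2.
\]
The discrete Gronwall lemma, \eqref{eq:step} and \eqref{eq:gauge} give \eqref{eq:main} on $[0,t_*]$, with a constant independent of $t_*$. As $e$ is uniformly Lipschitz on each macro simplex, it follows that
\begin{equation} \label{eq:Linf}
 \delta(t) \leq \|e(t)\|_{L^\infty} \leq C\|e(t)\|^{2/(n+2)} \leq C\Delta^{2/(n+2)} \qquad \mbox{for } t\leq t_*.
\end{equation}
We choose $h_0$ and $\tau_0$ so small that the right-hand side, $\|y^0-X\|_{L^\infty}$ and $2L\tau$ are all at most $\delta/2$. Both clusters move with speed at most $L$, so $\delta(t_*)\leq\delta/2$ implies that \eqref{eq:close} remains true up to $t_*+\tau$. By induction from $t_*=0$ we reach $t_*=T$.

The energy estimate follows from \eqref{eq:relen2}, as $|\cE|\leq CD^2$ and $|W|\leq C\|e\|$. The bound on the Hausdorff distance follows from \eqref{eq:Linf} and $u(K_{ij},t)=\Gamma_{ij}(t)$.
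\end{proof}

\begin{rem}
Under \eqref{eq:weighted} the error is of order $h$ if $\tau\leq Ch^2$ in Problem~\ref{prob:semi}, or if $\tau\leq Ch$ in Problem~\ref{prob:impl}. This is the best order that piecewise constant normals allow on curved interfaces.

The theorem also covers the linear BGN scheme whenever its velocities lie in $\cA(y^m)$ for a fixed $L$ satisfying \eqref{eq:L}. The inclusion can be checked during a computation. We do not prove that it always holds, and our constants are not uniform as $L\to\infty$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
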